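\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}

\title{Zero-sum directed cycles via chains of sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a finite abelian group $A$, let $f(A)$ be the least number of vertices that forces a zero-sum directed cycle in a complete digraph with edge weights in $A$. Letzter and Morrison proved that $f(\Z_p^k)=O(pk(\log k)^2)$ for prime $p$, and Christoph, Knierim, Martinsson and Steiner removed one logarithm using matchings in matroid-labelled hypergraphs. We give a simpler proof of both results. Two short lemmas, which use no linear algebra and hold in every abelian group, bound $f(A)$ by five times the length of a longest chain of sumsets in $A$. This gives $f(\Z_2^k)\le 5k$ at once, and $f(\Z_p^k)\le 5pk\log_2(4k)$ by two classical facts about vectors.
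\end{abstract}

\section{Introduction}

Zero-sum Ramsey theory asks how large a structure labelled by a group can be if none of its substructures of a given kind has labels adding up to zero. The subject began with the Erd\H{o}s--Ginzburg--Ziv theorem \cite{EGZ} and is surveyed by Caro \cite{Caro}. In this note the substructures are directed cycles.

Let $A$ be a non-trivial finite abelian group and let $\Gamma$ be a complete digraph with a weighting $w:E(\Gamma)\to A$. A directed cycle $C$ is \emph{zero-sum} if its weight $w(C):=\sum_{e\in E(C)}w(e)$ is $0$. Write $f(A)$ for the least $n$ such that every weighting of the complete digraph on $n$ vertices has a zero-sum cycle. Alon and Krivelevich \cite{AK} introduced this parameter for cyclic groups while studying cycle lengths in graphs with a large clique minor. M\'esz\'aros and Steiner \cite{MS} proved that $f(A)\le 8|A|$, and this was lowered to $2|A|-1$ independently in \cite{AACGMM} and \cite{BBK}.

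For powers of a group of prime order, far fewer vertices suffice. Letzter and Morrison \cite{LM} proved that
\begin{equation}\label{eq:LM}
  f(\Z_p^k)\le 600p\cdot k(\log_2(10k))^2
  \qquad\text{and}\qquad
  f(\Z_2^k)\le 600k\log_2(2k),
\end{equation}
and they observed that $f(\Z_p^k)\ge (p-1)k$. Christoph, Knierim, Martinsson and Steiner \cite{CKMS} then improved the upper bounds to $O(pk\log k)$ and $5k$, respectively. We give a short proof of the following two theorems, which imply \eqref{eq:LM} and match \cite{CKMS} up to the constant in the first.

\begin{theorem}\label{thm:main}
For every prime $p$ and every integer $k\ge1$, we have $f(\Z_p^k)\le 5pk\log_2(4k)$.
\end{theorem}

\begin{theorem}\label{thm:two}
For every integer $k\ge1$, we have $f(\Z_2^k)\le 5k$.
\end{theorem}

Both come from a new inequality for arbitrary abelian groups. A \emph{chain} of length $t$ in $A$, with \emph{steps} $a_1,\dots,a_t\in A$, is a sequence of sets
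\[
  S_0\subsetneq S_1\subsetneq\dots\subsetneq S_t\subseteq A
  \qquad\text{with}\qquad
  S_i=S_{i-1}+\{0,a_i\}\quad\text{for } 1\le i\le t.
\]
Let $\ell(A)$ be the greatest length of a chain in $A$.

\begin{theorem}\label{thm:general}
Every non-trivial finite abelian group $A$ satisfies $f(A)\le 5\ell(A)$.
\end{theorem}

As in \cite{AK,LM,CKMS}, we look for a cycle with many disjoint optional detours, called gadgets. The difficulty is that a useful new gadget may overlap those already chosen. In \cite{LM} this is handled by logarithmically many lexicographically optimal families of gadgets, a rearrangement of these families, and induction on $k$. In \cite{CKMS} it is handled by extending Haxell's hypergraph matching theorem \cite{Haxell} to matroids and applying the extension to a direct sum of matroids. We instead follow a single set, an inclusion-maximal set of subset sums of disjoint gadgets, and show that deleting at most five vertices moves it one step down a chain (Lemma~\ref{lem:step}). The gadgets need not be independent in any sense, and no exchange property is used.

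Several ingredients are borrowed. Subset sums of gadget values and their stabilisers appear in \cite{LM}. The form of our gadgets and the identity \eqref{eq:telescope} are as in \cite{CKMS}, and so is the idea of making a maximal family avoid a given gadget as far as possible (see Lemma~3.1 there). Our bound on $\ell(\Z_p^k)$ adapts the argument of Sauermann that is presented in \cite[Section~2]{LM}.

Section~\ref{sec:chains} bounds $\ell(\Z_p^k)$. Sections~\ref{sec:gadgets} and~\ref{sec:proof} contain the whole proof of Theorem~\ref{thm:general} and can be read first. Section~\ref{sec:remarks} discusses other groups. The two classical facts that we use are proved in Appendix~\ref{sec:appendix}, so no outside result is needed for the three theorems above.

\subsection{Notation and conventions}

A complete digraph has no loops and contains both edges $uv$ and $vu$ for all distinct vertices $u,v$. Directed cycles of length two are allowed.

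For $S,T\subseteq A$ and $a\in A$, put $S+T:=\{s+t:s\in S,\ t\in T\}$ and $S+a:=S+\{a\}$. The \emph{sumset} of a multiset $X=\{x_1,\dots,x_t\}$ of elements of $A$ is its set of subset sums,
\[
  \Sigma(X):=\{0,x_1\}+\dots+\{0,x_t\},
\]
with $\Sigma(\emptyset)=\{0\}$. Parts of a partition may be empty. We regard $\Z_p^k$ as a vector space over $\F_p$.

\section{Chains of sumsets}\label{sec:chains}

The aim of this section is the following estimate.

\begin{theorem}\label{thm:chain}
For every prime $p$ and every integer $k\ge1$, we have $\ell(\Z_p^k)\le pk\log_2(4k)$.
\end{theorem}

We need only one property of chains, and it already settles the case $p=2$.

\begin{observation}\label{obs:chain}
Let $a_1,\dots,a_t$ be the steps of a chain. If a submultiset of $\{a_1,\dots,a_{i-1}\}$ has a subgroup $W$ as its sumset, then $a_i\notin W$. In particular, $\ell(\Z_2^k)\le k$.
\end{observation}

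\begin{proof}
The set $S_{i-1}=S_0+\{0,a_1\}+\dots+\{0,a_{i-1}\}$ is a union of cosets of $W$, so $a_i\in W$ would give $S_i=S_{i-1}$. In $\Z_2^k$ a sumset is the same as a span, so the steps of a chain are linearly independent.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chain}}

The first of our two classical facts is a consequence of Horn's theorem on unions of linearly independent sets \cite{Horn}; see also Edmonds \cite{Edmonds}.

\begin{lemma}\label{lem:parts}
Let $r\ge1$. Every multiset of more than $rk$ vectors in $\Z_p^k$ has a non-empty submultiset that can be partitioned into $r$ parts with the same span.
\end{lemma}

The second is, up to the exact constant, a theorem of Alon, Linial and Meshulam \cite[Proposition~3.1]{ALM}.

\begin{lemma}\label{lem:ALM}
Let $m\ge(p-1)(\ln k+1)$. If each of the multisets $X_1,\dots,X_m$ spans the subspace $W$ of $\Z_p^k$, then $\Sigma(X_1)+\dots+\Sigma(X_m)=W$.
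\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Put $m:=\lceil(p-1)(\ln k+1)\rceil$, and suppose that a chain has more than $(m+1)k$ steps. By Lemma~\ref{lem:parts}, some non-empty set of its steps splits into $m+1$ parts with the same span $W$. Let $a_i$ be the last step in this set. Then $a_i\in W$. The $m$ parts not containing this step consist of earlier steps, and by Lemma~\ref{lem:ALM} their union has sumset $W$. This contradicts Observation~\ref{obs:chain}. Hence $\ell(\Z_p^k)\le(m+1)k$, and $m+1\le p(\ln k+2)\le p\log_2(4k)$.
\end{proof}

\section{Gadgets}\label{sec:gadgets}

Let $\Gamma$ be a complete digraph with a weighting $w:E(\Gamma)\to A$, and let $U\subseteq V(\Gamma)$.

\begin{definition}
A \emph{gadget} in $U$ is a triple $g=(x,y,z)$ of distinct vertices of $U$. Its vertex set is $V(g):=\{x,y,z\}$ and its \emph{value} is
\[
  g^*:=w(xy)+w(yz)-w(xz).
\]
A \emph{family} in $U$ is a possibly empty set $\cG$ of pairwise vertex-disjoint gadgets in $U$. We write $\Sigma(\cG)$ for the sumset of the multiset of their values.

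A set $S\subseteq A$ is \emph{attained} in $U$ if $S=\Sigma(\cG)$ for some family $\cG$ in $U$. It is \emph{maximal} in $U$ if it is attained in $U$ and no proper superset of it is.
\end{definition}

The value of $(x,y,z)$ is the change in the weight of a cycle when its edge $xz$ is rerouted through $y$. In the absence of zero-sum cycles, every attained set can be enlarged by some gadget, provided that we ignore overlaps.

\begin{lemma}\label{lem:enlarge}
Suppose that $\Gamma$ has no zero-sum cycle, that $|U|\ge3$, and that $S$ is attained in $U$. Then some gadget $h$ in $U$ satisfies $S\subsetneq S+\{0,h^*\}$.
\end{lemma}

\begin{proof}
Let $S$ be attained by the gadgets $(x_i,y_i,z_i)$, $1\le i\le t$. If $t\ge1$, let $C$ be the cycle $x_1z_1x_2z_2\dots x_tz_tx_1$ and put $r:=y_1$. If $t=0$, let $C$ be a cycle of length two in $U$ and let $r$ be a third vertex of $U$.

Rerouting subsets of the edges $x_iz_i$ through the vertices $y_i$ produces cycles of every weight in $S+w(C)$. Thus $0\notin S+w(C)$. As $0\in S$, the weight $w(C)$ lies outside the subgroup $K:=\{a\in A:S+a=S\}$. On the other hand,
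\begin{equation}\label{eq:telescope}
  w(C)=\sum_{uv\in E(C)}\bigl(w(ru)+w(uv)-w(rv)\bigr),
\end{equation}
so one of the gadgets $h=(r,u,v)$ has $h^*\notin K$. Since $|S+h^*|=|S|$, this means that $S+h^*\not\subseteq S$.
\end{proof}

\section{Zero-sum cycles and chains}\label{sec:proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
Suppose that $\Gamma$ has no zero-sum cycle, that $|U|\ge3$, and that $S$ is maximal in $U$. Then there are a set $U'\subseteq U$ with $|U'|\ge|U|-5$, a set $T$ that is maximal in $U'$, and an element $a\in A$ such that
\[
  T\subsetneq T+\{0,a\}=S.
\]
\end{lemma}

We first deduce the theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Write $\ell:=\ell(A)$, and suppose that $\Gamma$ has $5\ell$ vertices and no zero-sum cycle. Let $S_\ell$ be maximal in $V(\Gamma)$. Starting from $S_\ell$, we can apply Lemma~\ref{lem:step} $\ell$ times in succession, as at least five vertices remain before each application. This gives a chain $S_0\subsetneq\dots\subsetneq S_\ell$. Lemma~\ref{lem:enlarge}, applied to $S_\ell$ in $V(\Gamma)$, extends it to a chain of length $\ell+1$, a contradiction.
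\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two}]
Combine Theorem~\ref{thm:general} with Theorem~\ref{thm:chain} and with Observation~\ref{obs:chain}, respectively.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Take $h$ from Lemma~\ref{lem:enlarge}. The set $S$ is not attained in $U\setminus V(h)$, since adding $h$ to a family attaining it there would contradict maximality. Delete the three vertices of $h$ one at a time, stopping just before $S$ ceases to be attained. This leaves a set $R\subseteq U$ with $|R|\ge|U|-2$ and a vertex $v\in R$ such that $S$ is attained in $R$ but not in $R\setminus\{v\}$.

Let $\cG$ be a family in $R$ with $\Sigma(\cG)=S$. Some $g\in\cG$ contains $v$. Put $U':=R\setminus V(g)$, so that $|U'|\ge|U|-5$. The set $\Sigma(\cG\setminus\{g\})$ is attained in $U'$, and is therefore contained in a set $T$ that is maximal in $U'$. As $U'\subseteq R\setminus\{v\}$, we have $T\ne S$.

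Finally, $g$ is disjoint from $U'$, so $T+\{0,g^*\}$ is attained in $U$. This set contains $\Sigma(\cG\setminus\{g\})+\{0,g^*\}=S$, so it equals $S$ by maximality. Take $a:=g^*$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The logarithm in Theorem~\ref{thm:main} comes only from Lemma~\ref{lem:ALM}. If that lemma held with $m=O(p)$, which is a strong form of the additive basis conjecture of Jaeger, Linial, Payan and Tarsi \cite{JLPT}, then we would get $f(\Z_p^k)=O(pk)$. The same implication was noted in \cite{CKMS}, and we do not obtain this bound unconditionally for odd $p$.

Letzter and Morrison also asked about groups other than $\Z_p^k$, and Theorem~\ref{thm:general} applies to these unchanged. Let $A$ be a non-trivial finite abelian group of exponent $q$. Lev, Muzychuk and Pinchasi \cite{LMP} proved that the multiset union of any $m>2q\ln\log_2|A|$ generating sets of $A$ has sumset $A$. The same $m$ then works for every subgroup of $A$. The proof of Lemma~\ref{lem:parts} given below remains valid with generated subgroups in place of spans and $\log_2|W|$ in place of $\dim W$. The proof of Theorem~\ref{thm:chain} therefore gives $\ell(A)\le(m+1)\log_2|A|$, and so
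\[
  f(A)\le 10\bigl(q\ln\log_2|A|+1\bigr)\log_2|A|.
\]

\appendix

\section{Proofs of Lemmas~\ref{lem:parts} and~\ref{lem:ALM}}\label{sec:appendix}

Neither lemma is new. We prove them in the exact forms used above. The first follows from the argument of Lemma~\ref{lem:step}, with single vectors in place of gadgets.

\begin{proof}[Proof of Lemma~\ref{lem:parts}]
A \emph{profile} of a multiset is the tuple of spans of the parts in a partition of it into $r$ parts. Order profiles by coordinatewise inclusion. Suppose that $X$ has no submultiset of the required kind. We show by induction on $|X|$ that every maximal profile $(W_1,\dots,W_r)$ of $X$ satisfies $|X|\le\sum_j\dim W_j$, which gives $|X|\le rk$.

We may assume that $X\neq\emptyset$. Then the $W_j$ are not all equal, so some $x\in X$ lies outside some $W_i$. Remove $x$ from its part, and let $(Z_1,\dots,Z_r)$ be a maximal profile of $X-\{x\}$ that contains the resulting one. Adding $x$ to this profile in its old coordinate gives a profile of $X$ that contains $(W_j)_j$, and hence equals it. So $Z_j\subseteq W_j$ for all $j$. Some inclusion is strict, since otherwise adding $x$ in coordinate $i$ would contradict the maximality of $(W_j)_j$. By induction, $\sum_j\dim W_j\ge1+\sum_j\dim Z_j\ge|X|$.
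\end{proof}

The second is a standard application of the polynomial method.

\begin{proof}[Proof of Lemma~\ref{lem:ALM}]
In the coordinates given by any basis of $W$, each function $\phi:W\to\F_p$ is a unique polynomial with all exponents at most $p-1$. Its degree is at most $(p-1)k$. The degree does not depend on the basis, because neither a linear substitution nor replacing $x_j^p$ by $x_j$ can raise it.

Let $\phi\ne0$ have degree $\delta$ and support $S$, and let $b_1,\dots,b_d$ be a basis of $W$ taken from $X_i$. In this basis, choose a monomial $\prod_jx_j^{e_j}$ of $\phi$ of degree $\delta$, and put $J:=\{j:e_j>0\}$. Then $|J|\ge\delta/(p-1)$. For each $j\in J$ in turn, replace $\phi(x)$ by $\phi(x)-\phi(x-b_j)$. The resulting function is supported in $S+\Sigma(X_i)$ and has degree at most $\delta-|J|$. It is non-zero, because its coefficient of $\prod_{j\in J}x_j^{e_j-1}$ is $\prod_{j\in J}e_j\ne0$ times the coefficient of the chosen monomial in $\phi$.

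Start with the indicator function of $\{0\}$, and perform this operation with $X_1,\dots,X_m$ in turn. Each round multiplies the degree by at most $1-1/(p-1)$, so after $\lceil(p-1)\ln k\rceil$ rounds the degree is at most $p-1$. At least $p-1$ rounds remain, and each of them lowers the degree unless it is already $0$. We finish with a non-zero constant function on $W$ that is supported in $\Sigma(X_1)+\dots+\Sigma(X_m)\subseteq W$, so this set is all of $W$.
\end{proof}

\end{document}
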